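# Decoupled mild solutions without stochastic calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrasso and Russo proved that the equation $a(u)+f(\cdot,u,\Gamma(u)^{1/2})=0$, $u(T,\cdot)=g$, has a unique decoupled mild solution when $a$ has a well-posed martingale problem and $f$ is Lipschitz. We give a short, self-contained proof under the same hypotheses. It uses no stochastic integrals, martingale brackets, additive functionals or backward SDEs. We define $\Gamma(u)^{1/2}$ for every Borel function $u$ by an explicit formula. The decoupled system then becomes one ordinary mild equation, which we solve by Picard iteration.

## 1. The theorem

Let $E$ be a Polish space and $S=[0,T]\times E$. Let $X$ be the coordinate process on $\Omega=\mathbb D([0,T],E)$, and let $(\mathcal F_t)$ be its right-continuous canonical filtration, with $\mathcal F=\mathcal F_T$. Write $\bar X_t=(t,X_t)$. Throughout, $z=(s,x)$ denotes a point of $S$.

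We are given probability measures $(\mathbb P^z)_{z\in S}$ on $(\Omega,\mathcal F)$. Set
$$
Qg(z)=\mathbb E^z g(X_T),\qquad Rh(z)=\mathbb E^z\int_s^T h(\bar X_r)\,dr .
$$
Let $\mathcal L^2$ be the space of real Borel functions $h$ on $S$ with $R(h^2)<\infty$ everywhere. For functions on $S$, "a.e." means outside a set of zero potential, that is, a Borel set $A$ with $R1_A\equiv0$.

The hypotheses are those of [1].

**(M) Markov property.** For every $t$ and every Borel $A\subset E$, the map $z\mapsto\mathbb P^z(X_t\in A)$ is Borel. Moreover $\mathbb P^z(X_r\in A\mid\mathcal F_t)=\mathbb P^{\bar X_t}(X_r\in A)$ a.s. for $s\le t\le r$.

**(W) Well-posed martingale problem.** The linear operator $a$ maps an algebra $\mathcal D$ of real Borel functions on $S$ to real Borel functions. For each $z$, $\mathbb P^z$ is the only probability measure under which $X\equiv x$ on $[0,s]$ a.s. and
$$
M^\phi_t=\phi(\bar X_t)-\phi(z)-\int_s^t a\phi(\bar X_r)\,dr,\qquad s\le t\le T,
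$$
is a càdlàg local martingale for every $\phi\in\mathcal D$.

**(L) Data.** The functions $g:E\to\mathbb R$ and $f:S\times\mathbb R^2\to\mathbb R$ are Borel, $Q(g^2)<\infty$ everywhere, $f(\cdot,0,0)\in\mathcal L^2$, and
$$
|f(z,y,p)-f(z,y',p')|\le C\,(|y-y'|+|p-p'|).
$$

We use (M) in its usual extended form. First, $z\mapsto\mathbb E^zF(z,\cdot)$ is Borel for jointly measurable $F\ge0$. Second, $\mathbb E^z[F\mid\mathcal F_t]=\mathbb E^{\bar X_t}F$ for $t\ge s$ whenever $F$ is $\sigma(X_r:r\ge t)$-measurable and nonnegative or integrable. Both follow by the monotone class theorem from the case $F=\prod_i1_{A_i}(X_{r_i})$. In that case the factors with $r_i\le s$ equal $1_{A_i}(x)$, and the others are integrated by iterating the transition kernels.

The carré du champ is $\Gamma(u)=a(u^2)-2u\,a(u)$. Putting $v=\Gamma(u)^{1/2}$ and writing the equations for $u$ and $u^2$ in integral form gives the following notion.

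**Definition** ([1, Definition 3.4]). A function $u\in\mathcal L^2$ is a *decoupled mild solution* if there is a nonnegative $v\in\mathcal L^2$ such that, with $h=f(\cdot,u,v)$, the following hold everywhere on $S$:
$$
u=Qg+Rh, \tag{1}
$$
$$
u^2+R(v^2)=Q(g^2)+2R(uh). \tag{2}
$$

By (L), $h\in\mathcal L^2$, so all terms are finite.

Write $t_n=(t+1/n)\wedge T$. For any real Borel function $u$ on $S$, define
$$
Du(t,y)=\liminf_{n\to\infty}\ \sqrt n\,\big\|u(\bar X_{t_n})-u(t,y)\big\|_{L^2(\mathbb P^{t,y})}, \tag{3}
$$
with an infinite value replaced by $0$. This is a Borel function, determined by $u$ and the transition function.

**Theorem 1.** *Under* (M), (W) *and* (L) *there is exactly one decoupled mild solution $u$. Moreover:*

1. *Its companion $v$ equals $Du$ a.e.*
2. *It is the only function with $u,Du\in\mathcal L^2$ that satisfies*
$$
u=Qg+R\,f(\cdot,u,Du). \tag{4}
$$
3. *The Picard iterates of* (4)*, started at $Qg$, converge to $u$ geometrically at every point.*

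## 2. Previous work and what is new

Existence and uniqueness is the main theorem of Barrasso and Russo [1, Theorem 3.9]. Theirs is the only proof I know in this generality. It is spread over three papers and has four parts.

- They solve a backward SDE (BSDE) with no driving martingale under each $\mathbb P^z$, and show that all angular brackets are absolutely continuous [2].
- They develop time-dependent additive functionals, in order to construct the quadratic variation, the angular bracket and its density simultaneously under all $\mathbb P^z$ [3].
- They represent the BSDE solutions by Borel functions, which gives a unique "martingale solution" [2].
- They prove by Itô calculus that martingale solutions and decoupled mild solutions coincide [1].

Their variants for other drivers [4] and for path-dependent equations [5] also go through BSDEs. Earlier, mild solutions were obtained from BSDEs for symmetric diffusions [6], and for Brownian equations by means of a generalized gradient [7].

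The contribution here is the proof, together with formula (3) for $v$ and the resulting reduction to (4). There are three simplifications.

- **No gluing over starting points.** Formula (3) does not involve $z$. We only have to check it under one measure at a time, and Fatou's lemma does this. The same check shows that (2) determines $v$. This replaces both the additive functionals and the equivalence with martingale solutions.
- **No stochastic calculus.** Absolute continuity follows from one inequality for finite sums, (6) below. Equation (2) follows from the ordinary chain rule.
- **One fixed point.** We iterate on a single deterministic function. There is no family of BSDEs to solve and then represent.

No result of [1]–[5] is used. Beyond basic measure theory, the proof of Theorem 1 needs only optional stopping, Hahn–Banach, Radon–Nikodym, and Lebesgue's differentiation theorem on the line.

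Several ideas are classical. Exploiting uniqueness in a martingale problem through extremality goes back to Jacod and Yor [8]. Step 2 of Lemma 2 is Douglas's density argument [9], applied to martingales by Yor [10]. As I recall, [2] also treats bounded martingales first. The set function $\mu_\xi$ below is a Doléans measure. Recovering densities from conditional difference quotients is an idea associated with Motoo, Mokobodzki, and Airault and Föllmer [11]. For regular $u$, (3) is a familiar expression for $\Gamma(u)^{1/2}$. The weighted norm is standard for BSDEs [12], and iterating on the drift alone appears in [13].

## 3. Conditional variances have rates

Fix $z=(s,x)$ with $s<T$. Write $\mathbb P=\mathbb P^z$, $\mathbb E_t=\mathbb E^z[\,\cdot\mid\mathcal F_t]$, and $\lambda=dt\otimes\mathbb P$ on $(s,T]\times\Omega$. Let $\|\cdot\|_p$ be the norm of $L^p(\mathbb P)$.

A *rate* of $\xi\in L^2(\mathbb P)$ is a progressively measurable process $Z\ge0$ such that
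$$
\mathbb E_t\big[(\xi-\mathbb E_t\xi)^2\big]=\mathbb E_t\int_t^TZ_r^2\,dr\quad\text{a.s., for every }t\in[s,T]. \tag{5}
$$
A rate necessarily lies in $L^2(\lambda)$.

**Lemma 2.** *Every $\xi\in L^2(\mathbb P)$ has a rate.*

*Proof.* Call a set *simple* if it has the form $K=\bigcup_{i<k}(r_i,r_{i+1}]\times A_i$, with $s=r_0<\dots<r_k=T$ and $A_i\in\mathcal F_{r_i}$. The simple sets form an algebra. Put
$$
\Pi_K\xi=\sum_{i<k}1_{A_i}\big(\mathbb E_{r_{i+1}}\xi-\mathbb E_{r_i}\xi\big).
$$
The summands define orthogonal projections of $L^2(\mathbb P)$ with mutually orthogonal ranges, and refining the partition does not change the sum. So $\Pi_K$ is an orthogonal projection, it is additive in $K$, and $\Pi_K\Pi_J=\Pi_{K\cap J}$. Hence
$$
\mu_\xi(K)=\|\Pi_K\xi\|_2^2=\mathbb E[\xi\,\Pi_K\xi]
$$
is nonnegative and finitely additive in $K$. Let
$$
\mathcal H=\{\xi\in L^2(\mathbb P):\ \mu_\xi(K)\to0\text{ as }\lambda(K)\to0\}.
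$$
Since the $\Pi_K$ are contractions, $\mathcal H$ is a closed subspace of $L^2(\mathbb P)$. It contains the constants and is stable under each $\Pi_J$. Steps 1–3 show that $\mathcal H=L^2(\mathbb P)$.

*Step 1: $\mathcal H$ contains the localized increments of each $M^\phi$.* Let $\phi\in\mathcal D$, $Y_t=\phi(\bar X_t)$ and $b_t=(|a\phi|+|a(\phi^2)|)(\bar X_t)$. Take a localizing sequence $(\sigma_m)_{m\ge1}$ common to $M^\phi$ and $M^{\phi^2}$. By stopping earlier, we may assume that $|Y_t|+\int_s^tb_r\,dr\le m$ for $t<\sigma_m\wedge T$.

Fix $\sigma=\sigma_m$ and $s\le r<t\le T$. Write $\Delta V=V_{t\wedge\sigma}-V_{r\wedge\sigma}$ for a process $V$, and $I=\int_{r\wedge\sigma}^{t\wedge\sigma}b_q\,dq\le m$. We have
$$
(\Delta Y)^2=\Delta(Y^2)-2Y_r1_{\{r<\sigma\}}\Delta Y .
$$
The martingale increments on the right vanish under $\mathbb E_r$, so $\mathbb E_r[(\Delta Y)^2]\le2m\,\mathbb E_rI$. Since $(\Delta M^\phi)^2\le2(\Delta Y)^2+2mI$, we get
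$$
\mathbb E_r[(\Delta M^\phi)^2]\le6m\,\mathbb E_rI .
$$
Thus $N=M^\phi_{T\wedge\sigma}$ lies in $L^2(\mathbb P)$, and $\mu_N(K)\le6m\int_Kb\,1_{(s,\sigma]}\,d\lambda$. The integrand is in $L^1(\lambda)$, so $N\in\mathcal H$. Consequently
$$
1_A\,\Delta M^\phi=\Pi_{(r,t]\times A}N\in\mathcal H\qquad\text{for all }A\in\mathcal F_r .
$$

*Step 2: $\mathcal H$ is dense in $L^1(\mathbb P)$.* Otherwise Hahn–Banach gives a nonzero random variable $L$ with $|L|\le1$ and $\mathbb E[L\eta]=0$ for all $\eta\in\mathcal H$. Since $1\in\mathcal H$, the measure $(1+L)\mathbb P$ is a probability. It is at most $2\mathbb P$, so integrability and almost sure properties carry over to it. By Step 1, every $1_A\Delta M^\phi$ still has mean zero under it. So every $M^\phi$ is still a local martingale, with the same localizing sequence. This contradicts the uniqueness in (W).

*Step 3: $\mathcal H$ contains every $\xi$ with $|\xi|\le1$.* Let $K$ be simple and $c>0$. Stop the sum defining $\Pi_K\xi$ as soon as a partial sum exceeds $c$ in absolute value. This replaces each $A_i$ by an $\mathcal F_{r_i}$-measurable subset, so the stopped sum is $\Pi_J\xi$ for a simple set $J\subset K$. Each summand is bounded by $2$, so $|\Pi_J\xi|\le c+2$.

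The remainder $\Pi_{K\setminus J}\xi$ has $L^2$ norm at most $1$. It vanishes outside $\{|\Pi_J\xi|>c\}$, an event of probability at most $c^{-2}$. By Cauchy–Schwarz its $L^1$ norm is at most $1/c$. Hence, for every $\eta\in\mathcal H$,
$$
\begin{aligned}
\mu_\xi(K)&=\mathbb E[\xi\,\Pi_{K\setminus J}\xi]+\mathbb E[(\xi-\eta)\,\Pi_J\xi]+\mathbb E[\xi\,\Pi_J\eta]\\
&\le \frac1c+(c+2)\,\|\xi-\eta\|_1+\mu_\eta(K)^{1/2}.
\end{aligned}\tag{6}
$$
Choose $c$ large, then $\eta$ by Step 2, and then let $\lambda(K)\to0$. This gives $\xi\in\mathcal H$. Bounded variables are dense in $L^2(\mathbb P)$, so $\mathcal H=L^2(\mathbb P)$.

*Step 4: conclusion.* Let $\xi\in L^2(\mathbb P)$. Since $|\mu_\xi(K)-\mu_\xi(J)|\le\mu_\xi(K\triangle J)$, the function $\mu_\xi$ is uniformly continuous for the pseudometric $\lambda(K\triangle J)$. The simple sets are dense for this pseudometric in the $\sigma$-field they generate, so $\mu_\xi$ extends continuously to that $\sigma$-field. The extension is additive and tends to $0$ with $\lambda$. It is therefore a finite measure, absolutely continuous with respect to $\lambda$.

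Let $Z^2$ be its Radon–Nikodym density, with $Z\ge0$. It is progressively measurable because simple sets are. Taking $K=(t,T]\times A$ with $A\in\mathcal F_t$ gives (5). ∎

Fix once and for all $\beta>0$ with $C(2/\beta+1/\sqrt\beta)\le\frac12$. For processes $H$, and for functions $h$ on $S$, put
$$
\|H\|_z^2=\mathbb E^z\int_s^Te^{\beta t}H_t^2\,dt,\qquad\|h\|_z=\|h(\bar X)\|_z .
$$
The first is an equivalent norm on $L^2(\lambda)$.

**Lemma 3.** *Let $G\in L^2(\mathbb P)$, let $H\in L^2(\lambda)$ be progressively measurable, and put $\xi_t=G+\int_t^TH_r\,dr$. Let $Y$ be a measurable process with $Y_t=\mathbb E_t\xi_t$ a.s. for each $t$, and let $Z$ be a rate of $\xi_s$. Then $Y\in L^2(\lambda)$ and*
$$
\mathbb E[Y_t^2]+\mathbb E\int_t^TZ_r^2\,dr=\mathbb E[G^2]+2\,\mathbb E\int_t^TY_rH_r\,dr. \tag{7}
$$
*If $G=0$, then $C(\|Y\|_z+\|Z\|_z)\le\frac12\|H\|_z$.*

*Proof.* We have $\mathbb E[Y_t^2]\le\mathbb E[\xi_t^2]$, which is bounded in $t$, so $Y\in L^2(\lambda)$. Since $\xi_t-Y_t=\xi_s-\mathbb E_t\xi_s$, the left side of (7) equals $\mathbb E[\xi_t^2]$. So does the right side, because the ordinary chain rule gives $\xi_t^2=G^2+2\int_t^T\xi_rH_r\,dr$, and $\mathbb E[\xi_rH_r]=\mathbb E[Y_rH_r]$ for almost every $r$.

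Let $G=0$. By (7), $y(t)=\mathbb E[Y_t^2]$ is absolutely continuous, with $y(T)=0$ and $y'=\mathbb E[Z^2-2YH]$. The inequality $\int_s^T(e^{\beta t}y)'\,dt\le0$ gives
$$
\beta\|Y\|_z^2+\|Z\|_z^2\le2\|Y\|_z\|H\|_z\le\beta\|Y\|_z^2+\beta^{-1}\|H\|_z^2 .
$$
Hence $\|Y\|_z\le2\|H\|_z/\beta$ and $\|Z\|_z\le\|H\|_z/\sqrt\beta$. ∎

## 4. The linear equation

At points with $s=T$, the seminorm $\|\cdot\|_z$ vanishes and (1)–(2) reduce to $u=g$. Such points need no argument below.

**Lemma 4.** *Suppose $Q(g^2)<\infty$ everywhere and $h\in\mathcal L^2$. Let $u=Qg+Rh$.*

*(a) Both $u$ and $Du$ lie in $\mathcal L^2$. Under each $\mathbb P^z$, the process $Du(\bar X)$ is a rate of $\xi=g(X_T)+\int_s^Th(\bar X_r)\,dr$, and it is the only one up to $\lambda$-null sets.*

*(b) A nonnegative $v\in\mathcal L^2$ satisfies* (2) *everywhere if and only if $v=Du$ a.e.*

*(c) If $h'\in\mathcal L^2$ and $u'=Qg+Rh'$, then for every $z$,*
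$$
C\big(\|u-u'\|_z+\|Du-Du'\|_z\big)\le\tfrac12\|h-h'\|_z .
$$

*Proof.* (a) Define Borel functions
$$
d_n(t,y)=\sqrt n\,\Big\|u(\bar X_{t_n})-u(\bar X_t)+\int_t^{t_n}h(\bar X_r)\,dr\Big\|_{L^2(\mathbb P^{t,y})}.
$$
The integral is negligible at every point $(t,y)$. Indeed, by Cauchy–Schwarz and dominated convergence,
$$
n\,\mathbb E^{t,y}\Big[\Big(\int_t^{t_n}h(\bar X_r)\,dr\Big)^2\Big]\le\mathbb E^{t,y}\int_t^{t_n}h^2(\bar X_r)\,dr\longrightarrow0 .
$$
So $Du=\liminf d_n$ wherever the latter is finite.

Fix $z$. The Markov property gives
$$
M_t:=\mathbb E_t\xi=u(\bar X_t)+\int_s^th(\bar X_r)\,dr .
$$
In particular $d_n(z)<\infty$. Let $Z$ be *any* rate of $\xi$; one exists by Lemma 2. Lemma 3 applies with $G=g(X_T)$, $H=h(\bar X)$ and $Y=u(\bar X)$, and shows that $\|u\|_z<\infty$.

Put $Z^n=d_n(\bar X)$. By the Markov property, orthogonality of martingale increments, and (5) at the times $t$ and $t_n$,
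$$
(Z^n_t)^2=n\,\mathbb E_t\big[(M_{t_n}-M_t)^2\big]=\mathbb E_t\Big[n\int_t^{t_n}Z_r^2\,dr\Big]\quad\text{a.s.} \tag{8}
$$
Integrating (8) gives $\int(Z^n)^2d\lambda\le\int Z^2d\lambda$.

By Lebesgue's differentiation theorem and Fubini, for almost every $t$ we have $n\int_t^{t_n}Z_r^2\,dr\to Z_t^2$ a.s. Since $Z_t$ is $\mathcal F_t$-measurable, the conditional Fatou lemma in (8) gives
$$
\liminf_nZ^n\ge Z\qquad\lambda\text{-a.e.} \tag{9}
$$
Fatou's lemma for $\lambda$ now yields
$$
\limsup_n\int(Z^n-Z)^2\,d\lambda\le2\int Z^2\,d\lambda-2\liminf_n\int Z^nZ\,d\lambda\le0 .
$$
So $Z^n\to Z$ in $L^2(\lambda)$. A subsequence converges $\lambda$-a.e., so (9) is an equality. Thus $Z=Du(\bar X)$ $\lambda$-a.e. This proves (a), and also shows that
$$
\|d_n-Du\|_z\to0\qquad\text{for every }z. \tag{10}
$$

(b) Identity (7) at $t=s$ is exactly (2) with $v=Du$. Changing $v$ on a set of zero potential does not affect (2).

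Conversely, if $v$ satisfies (2), then $R(v^2)=R((Du)^2)$ everywhere. Evaluating at $\bar X_t$ and using the Markov property gives
$$
\mathbb E_t\int_t^Tv^2(\bar X_r)\,dr=\mathbb E_t\int_t^T(Du)^2(\bar X_r)\,dr .
$$
So $v(\bar X)$ is a rate of $\xi$ under every $\mathbb P^z$. By (a), $v=Du$ a.e.

(c) Let $d_n'$ and $d_n''$ be defined like $d_n$, for the data $(g,h')$ and $(0,h-h')$ respectively. The triangle inequality gives $|d_n-d_n'|\le d_n''$. By (10),
$$
\|Du-Du'\|_z\le\|D(u-u')\|_z .
$$
Now apply Lemma 3 with $G=0$, $H=(h-h')(\bar X)$, $Y=(u-u')(\bar X)$ and $Z=D(u-u')(\bar X)$. ∎

## 5. Proof of Theorem 1

For $h\in\mathcal L^2$, put $u_h=Qg+Rh$ and $\Phi h=f(\cdot,u_h,Du_h)$. By (L) and Lemma 4(a),(c), $\Phi$ maps $\mathcal L^2$ into itself, and
$$
\|\Phi h-\Phi h'\|_z\le\tfrac12\|h-h'\|_z\qquad\text{for every }z. \tag{11}
$$
Cauchy–Schwarz also gives
$$
|u_h(z)-u_{h'}(z)|\le\sqrt T\,\|h-h'\|_z. \tag{12}
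$$

*The fixed point.* Let $h_0=0$ and $h_{k+1}=\Phi h_k$. Define the Borel function $h$ to be $\lim h_k$ where this limit exists in $\mathbb R$, and $0$ elsewhere. For every $z$, (11) gives $\|h_{k+1}-h_k\|_z\le2^{-k}\|h_1\|_z$. These bounds are summable, so $h_k(\bar X)$ converges $\lambda$-a.e. and in $L^2(\lambda)$, necessarily to $h(\bar X)$. Hence $h\in\mathcal L^2$ and
$$
\|h_k-h\|_z\le2^{1-k}\|h_1\|_z. \tag{13}
$$
By (11), $\Phi h=h$ a.e., and every $h'\in\mathcal L^2$ with $\Phi h'=h'$ a.e. equals $h$ a.e.

*Existence.* Let $u=u_h$ and $v=Du$. Then $f(\cdot,u,v)=h$ a.e., so (1) and (4) hold everywhere. Lemma 4(b) gives (2).

*Uniqueness.* Let $u'$ be a decoupled mild solution with companion $v'$. Lemma 4(b), applied to $f(\cdot,u',v')$, gives $v'=Du'$ a.e. So $u'$ solves (4).

Now let $u'$ be any solution of (4) with $u',Du'\in\mathcal L^2$, and put $h'=f(\cdot,u',Du')$. Then $u'=u_{h'}$ and $\Phi h'=h'$. So $h'=h$ a.e., and $u'=u$ everywhere by (12).

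*Convergence.* The Picard iterates of (4) are the functions $u_{h_k}$. By (12) and (13), $|u_{h_k}(z)-u(z)|\le2^{1-k}\sqrt T\,\|h_1\|_z$. ∎

## 6. The probabilistic representation

The proof of Theorem 1 is complete. We add that the probabilistic descriptions of $u$ in [1, 2] follow from it. Angular brackets appear here because those descriptions are stated in terms of them.

Fix $z$ and complete the filtration under $\mathbb P^z$. This does not change conditional expectations, so Lemmas 2 and 3 still apply. Let $M$ be a càdlàg square-integrable martingale on $[s,T]$ with $M_s=0$, and let $Z$ be a rate of $M_T$. Then (5) says that $M^2-\int_s^\cdot Z_r^2\,dr$ is a martingale. So $\langle M\rangle=\int_s^\cdot Z_r^2\,dr$.

**Corollary 5.** *There is exactly one pair $(Y,M)$, with $Y\in L^2(\lambda)$ càdlàg and adapted and $M$ as above, such that*
$$
Y_t=g(X_T)+\int_t^Tf\Big(\bar X_r,Y_r,\sqrt{d\langle M\rangle_r/dr}\Big)\,dr-(M_T-M_t),\qquad s\le t\le T .
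$$
*It satisfies $Y_t=u(\bar X_t)$ a.s. for each $t$, and $d\langle M\rangle_t=(Du)^2(\bar X_t)\,dt$. In particular $Y_s=u(s,x)$.*

*Proof.* Take $h=f(\cdot,u,Du)$ in Lemma 4. Let $M$ be a càdlàg version of $\mathbb E_t\xi-u(z)$, and put $Y=u(z)-\int_s^\cdot h(\bar X_r)\,dr+M$. By Lemma 4(a), this is a solution with the stated properties.

Let $(Y',M')$ be another solution, and let $H,H'$ be the integrands in the two equations. Let $Z,Z',Z''$ be rates of $M_T$, $M_T'$ and $M_T-M_T'$. The Kunita–Watanabe inequality (Cauchy–Schwarz for brackets) gives $|Z-Z'|\le Z''$ $\lambda$-a.e. Also $Z''$ is a rate of $\int_s^T(H_r-H_r')\,dr$, since this variable differs from $M_T-M_T'$ by an $\mathcal F_s$-measurable one. By (L) and Lemma 3,
$$
\|H-H'\|_z\le C\big(\|Y-Y'\|_z+\|Z''\|_z\big)\le\tfrac12\|H-H'\|_z .
$$
So $H=H'$ $\lambda$-a.e. Taking conditional expectations in the equation gives $Y=Y'$, and then $M=M'$. ∎

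Finally, a Borel function $w$ with $w(T,\cdot)=g$ is a *martingale solution* if there is a Borel $v\ge0$ with the following property. Under every $\mathbb P^z$, the process
$$
w(\bar X)-w(z)+\int_s^\cdot f(\cdot,w,v)(\bar X_r)\,dr
$$
has a càdlàg version $M$ that is a square-integrable martingale with bracket $\int_s^\cdot v^2(\bar X_r)\,dr$.

By Corollary 5, $u$ is a martingale solution. Conversely, let $w$ be one, and let $Y$ be the càdlàg version of $w(\bar X)$. By (L) and Gronwall's lemma,
$$
\sup_t|Y_t|\le e^{CT}\Big(|w(z)|+\sup_t|M_t|+\int_s^T\big(|f(\cdot,0,0)|+Cv\big)(\bar X_r)\,dr\Big).
$$
The right side is in $L^2(\mathbb P^z)$ by Doob's inequality. So $(Y,M)$ is the pair of Corollary 5, and $w(z)=Y_s=u(z)$. Thus $u$ is also the unique martingale solution.
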